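\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\F{{\mathbb{F}}}
\def\Q{{\mathbb{Q}}}
\def\C{{\mathbb{C}}}
\def\P{{\mathbb{P}}}
\def\O{{\mathcal{O}}}
\def\M{{\mathcal{M}}}
\newcommand{\QHD}{$\mathbb{Q}$HD}

\title[Degenerations of the plane with rational singularities]{A direct classification of the degenerations of the plane with rational singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Canedo and Urz\'ua proved, under Wahl's conjecture, that exactly six normal degenerations of the complex projective plane have rational singularities that are not all quotient singularities. Their proof goes through the classification of weighted homogeneous singularities with a rational homology disk smoothing. We give a proof that does not need that classification. The six surfaces come from one quadratic equation, which we solve using the gaps between Markov fractions.
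\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{s0}

A \emph{normal degeneration} of $\P^2$ is a normal surface $W$ which is the central fiber of a proper flat family over a disk whose other fibers are $\P^2$. The study of these surfaces goes back to B\u adescu \cite{Bad86}. When the singularities of $W$ are rational, Manetti \cite{Man91} found a ruling of the minimal resolution in which all exceptional curves but one are vertical. When they are quotient singularities, Hacking and Prokhorov \cite{HP10} showed that $W$ is a partial $\Q$-Gorenstein smoothing of a \emph{Markov plane}
$$\P(a^2,b^2,c^2),\qquad a^2+b^2+c^2=3abc.$$

A normal surface singularity is called \QHD{} if it has a smoothing whose Milnor fiber is a rational homology disk. Wahl \cite{Wahl11} conjectured that all of them are weighted homogeneous. Under this hypothesis, Canedo and Urz\'ua \cite[Thm.~1.1]{CU} settled the case of arbitrary rational singularities. The purpose of this paper is to give a simpler proof of their theorem.

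The \emph{weight} of a curve is minus its self-intersection. We write $[c_1,\ldots,c_s]$ both for a chain of rational curves with these weights and for its Hirzebruch--Jung continued fraction. Inside brackets, $2^k$ stands for $k$ entries equal to $2$.

\begin{theorem}[Canedo--Urz\'ua]\label{main}
Suppose that Wahl's conjecture holds, and let $W$ be a normal degeneration of $\P^2$ whose singularities are rational. Then $W$ is a partial $\Q$-Gorenstein smoothing of a Markov plane, or it is one of the six surfaces in Table \ref{six}. All six occur.
\end{theorem}

\begin{table}[ht]
\centering
\begin{tabular}{l|c|c|l|l|l}
 & $n$ & $-G^2$ & $T$ & $\Gamma$ meets $T$ in its & second chain\\ \hline
$W_f$ & $3$ & $2$ & $[2]$ & only curve & none\\
$W_j$ & $6$ & $2$ & $[2]$ & only curve & none\\
$W_c$ & $2$ & $3$ & $[2^4,5]$ & fourth curve & none\\
$W_{c5}$ & $2$ & $3$ & $[2^4,5]$ & last curve & $[2^3,7]$\\
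$W_b$ & $5$ & $3$ & $[2^4,3,2,2,7]$ & sixth curve & none\\
$W_{b13}$ & $5$ & $3$ & $[2^4,3,2,2,7]$ & last curve & $[2^5,5,7]$
\end{tabular}
\medskip
\caption{The minimal resolution is a blow-up of $\F_8$ over one fiber, and $\Gamma$ is the $(-1)$-curve of that fiber. The exceptional locus contains a star with central curve $G$ and legs $[2^{n-1},8]$, $[n]$ and $T$, read from $G$. In two cases it also contains a second chain, whose first curve meets $\Gamma$.}
\label{six}
\end{table}

The proof in \cite{CU} tests the thirteen families of weighted homogeneous \QHD{} graphs against Manetti's ruling. The completeness of that list is a deep result. It combines the inductive analysis of lattice embeddings by Stipsicz, Szab\'o and Wahl \cite{SSW} with the study of symplectic fillings by Bhupal and Stipsicz \cite{BS}. Park and Shin \cite{PSb} have recently derived the list again, by means of canonical covers and compactifications.

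We do not classify \QHD{} graphs, and we do not use the formula for $K_W^2$ from \cite{CUe} on which \cite{CU} relies. Instead, we attach a fraction $y$ to each singular fiber of the ruling. The main point is that $y$ is either $0$ or the invariant of a singularity of a Markov plane, \emph{even if that singularity does not appear on $W$} (Lemma \ref{slide}). In this way the quotient case controls the non-quotient one. The equality $K_W^2=9$ becomes the identity \eqref{identity}, which leaves a single fiber and a single equation \eqref{quadratic}. The only restriction on non-cyclic \QHD{} graphs that we need is Lemma \ref{twolegs}, which we prove from Donaldson's theorem. As in \cite{CU}, the results of Manetti and Hacking--Prokhorov are the starting point, and the existence of the six surfaces uses known smoothings of four particular singularities.

Proofs of Wahl's conjecture have now appeared in the preprints \cite{BPSS} and \cite{PSa}, so the hypothesis of Theorem \ref{main} can be dropped. The proof in \cite{PSa} is also independent of the list. We use neither paper.

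\section{Preliminaries}\label{s1}

\begin{remark}\label{facts}
We shall use the following results.
\begin{itemize}
\item[(F1)] The cyclic quotient \QHD{} singularities are the \emph{Wahl singularities} $\frac1{a^2}(1,af-1)$, with $0<f<a$ coprime \cite[(5.9.1)]{Wahl81}, \cite[(5.10)]{LW}. We call $y=f/a$ a \emph{fraction} of the singularity. It is determined up to $y\mapsto 1-y$.

\item[(F2)] A projective degeneration of $\P^2$ with quotient singularities is a partial $\Q$-Gorenstein smoothing of a Markov plane, and its singularities form a subset of those of that plane \cite[Cor.~1.2 and \S2]{HP10}.

\item[(F3)] The minimal resolution graph of a rational weighted homogeneous singularity which is not a cyclic quotient is a star: a central curve with at least three chains, the \emph{legs}, attached to it. The weighted graph and the attaching points on the central $\P^1$ determine the singularity \cite[Thm.~2.1]{Pin}.

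\item[(F4)] Let $W$ be a normal degeneration of $\P^2$ with rational singularities. Then $W$ is projective and rational, $\rho(W)=1$ and $K_W^2=9$ \cite[Thm.~1]{Bad86}, \cite[Prop.~3, Cor.~5]{Man91}. By semicontinuity, $h^0(-K_W)\geq10$.

\item[(F5)] If moreover $W$ is singular, let $\phi\colon X\to W$ be its minimal resolution, with exceptional locus $C$. There is a birational morphism $X\to\F_d$, which is an isomorphism near the negative section $\sigma$, such that $C$ consists of $\sigma$ and components of fibers of $X\to\P^1$. Only $p=\phi(\sigma)$ can be a non-quotient singularity \cite[Thm.~11]{Man91}. As $\rho(W)=1$, each singular fiber has exactly one component outside $C$, and this is its only $(-1)$-curve.
\end{itemize}
\end{remark}

By (F2) we may assume that $p$ is not a quotient singularity. The topological Euler characteristic of $W$ is $2+\rho(W)=3$. Milnor fibers have $b_1=0$ \cite{GS}, so smoothing $W$ raises this number by the sum of the Milnor numbers. Hence all of them vanish, and every singularity of $W$ is \QHD. By hypothesis and (F3), the reduced curve $C_p=\phi^{-1}(p)$ is a star.

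Let $\M$ be the set of fractions of the singularities of all Markov planes. The subdivision in the next proof produces Springborn's Markov fractions \cite{Spr}. These are the slopes of the exceptional bundles on $\P^2$ \cite{Ves}, and the gaps between them are familiar from \cite{DLP}.

\begin{lemma}\label{gaps}
Let $y\in\M$. Then $y>\frac17$. If $f/a$ is one of $\frac12,\frac15,\frac2{13}$ and $|y-f/a|\leq 1/a^2$, then $y=f/a$.
\end{lemma}

\begin{proof}
Call $[u/a,v/b]$ a \emph{Markov interval} if $a$, $b$ and $c=va-ub$ form a Markov triple. Its length $\ell=c/(ab)$ satisfies $\ell(3-\ell)=a^{-2}+b^{-2}$. Put $c'=3ab-c=(a^2+b^2)/c$ and $w=(ua+vb)/c$. Then
$$wa-uc'=b,\qquad vc'-wb=a.$$
As $a$ and $b$ are coprime, $w$ is an integer, and $w/c'$ cuts the interval into two Markov intervals. Start from $[0/1,1/1]$ and repeat. The set $S=\{\frac12,\frac25,\frac35,\frac5{13},\ldots\}$ of cutting points is symmetric about $\frac12$. The distance $\delta$ between $u/a\in S\cup\{0,1\}$ and any other point of $S$ is at least the length of some Markov interval ending at $u/a$. Therefore
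\begin{equation}\label{distance}
\delta(3-\delta)>1/a^2.
\end{equation}
For $a=1$ this gives $S\subset(\frac8{21},\frac{13}{21})$.

The point $\frac1{c'^2}(a^2,b^2)$ of a Markov plane $\P(a^2,b^2,c'^2)$ has fractions $f/c'$ with $fa\equiv\pm3b \pmod{c'}$. They do not change when $a$ or $b$ is mutated, so we may take $c'$ to be the largest entry. By Markov's descent the triple then occurs in the subdivision, and $f\equiv\pm3w\pmod{c'}$. Hence every $y\in\M$ equals $3\mu-1$ for some $\mu\in S$, and so $y>\frac17$. The second claim follows from \eqref{distance} at $u/a=\frac12,\frac25,\frac5{13}$.
\end{proof}

\begin{lemma}\label{smooth}
Let $V$ be a normal projective rational surface with $\rho(V)=1$, such that $-K_V$ is linearly equivalent to a nonzero effective divisor. Suppose that $V$ has a rational \QHD{} singularity $p$ and that its other singularities are Wahl. Then $V$ is a degeneration of $\P^2$. There are at most three other singularities, and their fractions lie in $\M$.
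\end{lemma}

\begin{proof}
We begin as in \cite[\S3]{HP10}, which follows Manetti. The dual of $H^2(T_V)$ is $\operatorname{Hom}(T_V,\omega_V)$, and a section of $-K_V$ embeds it in the space of reflexive $1$-forms. These forms extend to a resolution because the singularities are rational \cite[Cor.~1.8]{KS}, so they vanish. Thus $H^2(T_V)=0$, and deformations of the singularities extend to $V$ \cite[Prop.~6.4]{Wahl81}.

Take a family $V_{s,s'}$ in which $s$ induces a \QHD{} smoothing of $p$, and $s'$ induces \QHD{} smoothings of the other points. An ample line bundle extends to the family, since $H^2(\O_V)=0$. A smooth fiber has $q=p_g=0$ and Euler characteristic $3$, and its canonical class has negative degree because the Hilbert polynomial is constant. So it is $\P^2$. Now apply (F2) to $V_{s,0}$ with $s\neq0$.
\end{proof}

The conclusion of the next lemma can be read from the lists in \cite{SSW}, and it is obtained by other means in \cite{PSb}. The lattice embedding below is the one of \cite{SSW}. We do not classify such embeddings; we only express one basis vector in terms of the curves.

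\begin{lemma}\label{twolegs}
Suppose that $C_p$ has three legs and that its central curve $G$ has weight $2$. Then two of the legs consist of a single curve.
\end{lemma}

\begin{proof}
For a singular point $o\in W$, let $N_o$ be the number of curves over $o$, and let $K_o$ be the part of $K_X-\phi^*K_W$ supported on them. Glue a neighborhood of these curves to the Milnor fiber with reversed orientation. The result is a closed negative definite $4$-manifold with $b_2=N_o$, so its intersection lattice is diagonal \cite{Don}. The canonical spin$^c$ structures of the two pieces agree on the link. Hence $K_o$ is a characteristic vector of this lattice, and $K_o^2\leq-N_o$. But $9+\sum K_o^2=K_X^2=9-\sum N_o$, so equality holds at every point.

Thus the lattice for $p$ has a basis with $e_i\cdot e_j=-\delta_{ij}$ and $K_p=\sum e_i$. Over $\Q$ it is spanned by the curves of $C_p$. If $\sum u_ie_i$ is a connected reduced subcurve of $C_p$, adjunction gives $\sum u_i(u_i+1)=2$. So exactly one $u_i$ lies in $\{1,-2\}$, and the others lie in $\{0,-1\}$.

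In particular we may write $G=e_1-e_2$. For any other curve $E$ we have $E\cdot G=u_2-u_1$. Hence $(u_1,u_2)$ is $(0,0)$ or $(-1,-1)$ if $E$ misses $G$, and it is $(0,1)$, $(-1,0)$ or $(-2,-1)$ if $E$ meets $G$. In all cases $e_1\cdot E=-u_1\geq0$. Two distinct curves with $u_2=1$ would intersect negatively. So we can number the neighbors $A_1,A_2,A_3$ of $G$ so that $e_1\cdot A_1$ and $e_1\cdot A_2$ are positive. The first coordinate of $C_p$ is at least $-2$, which means that $\sum_{E\neq G}e_1\cdot E\leq3$. Consequently there are $\epsilon\in\{0,1\}$ and a curve $D\neq G$, possibly one of the $A_i$, such that
\begin{align*}
e_1\cdot x&=-x(G)+x(A_1)+x(A_2)+\epsilon x(D),\\
e_2\cdot x&=x(G)-x(A_3)+\epsilon x(D)
\end{align*}
for every rational cycle $x=\sum x(E)E$. The second line follows from $e_2=e_1-G$.

Now take $x=-e_2$, and let $L_i$ be the last curve of the leg that starts at $A_i$. By adjunction, $K_p+C_p$ has degree $1$ on $G$, degree $-1$ on each $L_i$, and degree $0$ on the other curves. The equalities $e_1\cdot x=0$, $e_2\cdot x=1$ and $(K_p+C_p)\cdot x=1-\epsilon$ become
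\begin{align}
x(G)&=x(A_1)+x(A_2)+\epsilon x(D),\label{e1}\\
x(G)-1&=x(A_3)-\epsilon x(D),\label{e2}\\
x(G)&=x(L_1)+x(L_2)+x(L_3)+1-\epsilon.\label{e3}
\end{align}

Say that $z_0,\ldots,z_k$ \emph{decays} along a chain $[c_1,\ldots,c_k]$ with all $c_j\geq2$ if $z_{j-1}+z_{j+1}=c_jz_j$ for $1\leq j\leq k$, where $z_{k+1}=0$. Then $z_j=\lambda_jz_0$ with $1>\lambda_1>\cdots>\lambda_k>0$ and $\lambda_k\leq\frac12$. The coefficients of $x$ decay along every final segment of a leg which is orthogonal to $e_2$.

Let $\Lambda$ be the cycle with $\Lambda(G)=1$ that decays along all three legs. Then $G\cdot\Lambda=\Lambda^2<0$, and $-x(G)\,G\cdot\Lambda=e_2\cdot\Lambda\geq1-\Lambda(A_3)>0$. Hence $x(G)>0$. On the first two legs we have $x\cdot E\leq0$. Since the inverse of the intersection matrix of a leg has negative entries, $x$ is positive on these two legs.

Suppose that $\epsilon=1$ and that $D$ is on the third leg. Then $x$ decays along the first two legs, so $x(L_1)+x(L_2)\leq x(G)$, and \eqref{e3} gives $x(L_3)\geq0$. As $x$ decays beyond $D$, we get $x(D)\geq x(L_3)$. Also $x(A_i)\geq x(L_i)$ for $i=1,2$, with equality only if $A_i=L_i$. Comparing \eqref{e1} with \eqref{e3} gives $A_1=L_1$ and $A_2=L_2$, as required.

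In the remaining cases, the sequence $x(G)-1,x(A_3),\ldots,x(L_3)$ decays along the third leg. By \eqref{e2}, all its terms are positive multiples of $-\epsilon x(D)$. If $\epsilon=0$, then $x(G)=1$ and $x(L_3)=0$, contradicting \eqref{e3}. If $\epsilon=1$ and $D$ is on, say, the first leg, then
$$x(D)\geq x(L_1),\qquad x(A_2)\geq x(L_2),\qquad x(A_1)>0>x(L_3),$$
and \eqref{e1} contradicts \eqref{e3}.
\end{proof}

\section{Classification}\label{s2}

We first describe the singular fibers of $X\to\P^1$. Let $B=\{u=0\}$ be a smooth curve in local coordinates $(u,w)$ on a surface. For coprime $m,k\geq1$, the \emph{$(m,k)$-blow-up} on $B$ is the shortest sequence of toric point blow-ups which produces a curve $E$ where $u$ and $w$ vanish to orders $m$ and $k$. We recall its standard properties. The total transform of $B$ is a chain, and $E$ has discrepancy $m+k-1$. If $B^2$ drops by $\beta$ and $[c_1,\ldots,c_s]$ is the chain between $B$ and $E$, then $[\beta,c_1,\ldots,c_s]=m/k$. The curves beyond $E$ form the minimal resolution of $\frac1m(1,-k)$, and there are none if $m=1$.

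\begin{definition}
Let $a,b\geq1$ be coprime. A \emph{twig of type $(a,b)$} on $B$ is either
\begin{itemize}
\item[(I)] an $(a^2,ab+1)$-blow-up, or
\item[(II)] an $(a,b)$-blow-up with $a\geq2$, followed by the blow-up of a point of $E$ which lies on no other component.
\end{itemize}
We write $\Gamma$ for the last exceptional curve, $\beta$ for the drop of $B^2$, and $T$ for the chain of exceptional curves which stay connected to $B$ when $\Gamma$ is removed.
\end{definition}

For both kinds, the discrepancy of $\Gamma$ is $(1+b/a)\operatorname{ord}_\Gamma(u)$, and
\begin{equation}\label{twig}
[\beta,T]=\frac{a^2}{ab+1}.
\end{equation}
To check \eqref{twig} for (II), list the rays $v_1=(1,0),\ldots,(0,1)$ of the $(a,b)$-blow-up and put $v_0=(0,-1)$. They satisfy $v_{j-1}+v_{j+1}=c_jv_j$, where $c_1=\beta$ and the other $c_j$ are the weights. Raising the weight at $v=(a,b)$ by one replaces each later vector $v'$ of this recursion by $v'+\det(v,v')v$. So the last vector becomes $(a^2,ab+1)$, which is \eqref{twig}. In particular, $\beta$ and $T$ depend only on the type of the twig.

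\begin{lemma}\label{fibers}
Every singular fiber of $X\to\P^1$ is one of the following.
\begin{itemize}
\item \emph{Simple:} it is made by a twig on a fiber of $\F_d$, and $b<a$.
\item \emph{Branched:} it is made by an $(n,q)$-blow-up with $q<n$, whose last curve $G$ is the central curve of $C_p$, followed by a twig at a point of $G$ on no other component. Here $b<a$ or $a=b=1$.
\end{itemize}
If $r$ is the number of singular fibers, then either \textup{(A)} $r\geq3$ and all are simple, or \textup{(B)} $r\leq2$ and exactly one is branched.
\end{lemma}

\begin{proof}
A singular fiber has only one $(-1)$-curve. So it is made by at least two blow-ups, and each center after the first lies on the latest exceptional curve.

Consider such a sequence of at least two blow-ups, starting on a curve $B$ of $C_p$. The longest initial part for which the total transform of $B$ is a chain is an $(m,k)$-blow-up in suitable coordinates. If nothing follows it, the curves beyond $E$, if any, form a connected component of $C$. Then (F1) shows that we have a twig of kind (I). Otherwise $m\geq2$, and the next center is a point of $E$ on no other component. If just one blow-up follows, we have a twig of kind (II). If more follow, then $E$ has three neighbors in $C_p$. Indeed, its new neighbor could be the $(-1)$-curve only if the rest of the sequence were an $(m',1)$-blow-up with $m'\geq2$. That would give $W$ a singularity $A_{m'-1}$, against (F1).

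Apply this to a fiber of $\F_d$, and in the last case apply it again to $G=E$. The process stops there, because a star has only one branching curve. The proper transform of the fiber has weight at least $2$, which gives $b<a$ in the simple case and $q<n$ in the branched case. Since $\sigma$ has $r$ neighbors in the star $C_p$, we have (A) or (B).

Finally, suppose that $b\geq a$ in a branched fiber. By \eqref{twig}, $\beta=1$, so $G$ has weight $2$. The leg containing $\sigma$ has at least two curves, so $T=[c]$ for some $c$ by Lemma \ref{twolegs}. Then $(c-1)/c=a^2/(ab+1)$, both in lowest terms, and $a=b=1$.
\end{proof}

For a singular fiber whose twig has type $(a,b)$, put
$$y=1-b/a\in[0,1).$$
Thus $y$ has denominator $a$, and $y=0$ only for a branched fiber with $a=1$. Let $m$ be the multiplicity of $\Gamma$ in the fiber, and write its discrepancy over $\F_d$ as $\kappa m$. Since $G$ has multiplicity $n$ and discrepancy $n+q-1$, we have
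$$\kappa=2-y\quad\text{(simple)},\qquad \kappa=1+\frac{q+1-y}{n}\quad\text{(branched)}.$$
In both cases $1<\kappa\leq2$. We use the index $i=1,\ldots,r$ for the singular fibers, and $F$ denotes a general fiber. From $-K_{\F_d}\sim2\sigma+(d+2)F$ we get
\begin{equation}\label{anti}
-K_W\sim\phi_*\Big((d+2-2r)F+\sum(2-\kappa_i)m_i\Gamma_i\Big).
\end{equation}

\begin{lemma}\label{dbound}
We have $d\geq8$ if $r=1$, and $d\geq2r+7$ if $r\geq2$.
\end{lemma}

\begin{proof}
Sections of $-K_W$ lift to $X$, because $\phi^*K_W-K_X$ is effective. So $-K_{\F_d}$ has at least ten independent sections with $v_i\geq\kappa_i$ for all $i$, where $v_i=\operatorname{ord}_{\Gamma_i}/m_i$. In particular $d\geq4$. Choose a base coordinate $t$ with no singular fiber at infinity, and a fiber coordinate $z$ with $\sigma=\{z=\infty\}$. The sections of $-K_{\F_d}$ are
$$(P(t)+Q(t)z)\,\partial_t\wedge\partial_z,\qquad\deg P\leq d+2,\quad\deg Q\leq2.$$
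Let $(t_i,z_i)$ be the first center in the $i$-th fiber. The number $\nu_i=v_i(z-z_i)$ lies in $(0,1)$, and it equals $q/n$ for a branched fiber. As it is not an integer,
$$v_i(P+Qz)=\min\{\operatorname{ord}_{t_i}(P+z_iQ),\ \operatorname{ord}_{t_i}Q+\nu_i\}.$$
For our sections, $Q$ therefore vanishes at every $t_i$, and doubly at a branched fiber. By Lemma \ref{fibers}, $Q=0$ if $r\geq2$, and $Q$ is determined up to a scalar if $r=1$. When $Q=0$, the polynomial $P$ vanishes doubly at every $t_i$. So $d+3-2r$ is at least $10$ if $r\geq2$, and at least $9$ if $r=1$.
\end{proof}

The next proof exchanges twigs of kind (II) for twigs of kind (I). This is a form of the sliding of \cite{UZ} and \cite[Def.~3.17]{CUe}. In \cite{CU} it relates surfaces that have already been classified. Here we apply it to the unknown surface.

\begin{lemma}\label{slide}
Every nonzero $y_i$ lies in $\M$, and $r\leq3$.
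\end{lemma}

\begin{proof}
We build a new blow-up $X'\to\F_d$ with the same numerical data as $X$, in which all twigs are of kind (I), and on which $\C^*$ acts. In case (A), we make the twigs in the coordinates $(t-t_i,z)$, and $\C^*$ scales $z$. In case (B), we put the singular fibers over $t=0,\infty$ and use toric blow-ups for everything except the twig on $G$. We take the subgroup $\C^*$ of the torus that fixes $G$ pointwise, and make the twig on $G$ in coordinates $(u,w)$ where $u$ is an eigenfunction and $w$ is invariant.

Let $C'$ consist of $\sigma$ and all components of the singular fibers of $X'$ other than the $\Gamma_i$. By \eqref{twig}, its connected component through $\sigma$ has the same weighted graph as $C_p$. The other components resolve the Wahl singularities $\frac1{a_i^2}(1,a_i(a_i-b_i)-1)$, one for each $y_i\neq0$, and these have fractions $y_i$. All these configurations are rational, so they contract to give a projective surface $W'$ with $\rho(W')=1$ \cite{Art}.

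Let $p'\in W'$ be the image of $\sigma$. The action fixes the central curve over $p'$ pointwise, so $p'$ is weighted homogeneous. The legs are attached at the points $t_i$ in case (A), and at three points in case (B). Hence $p'$ is isomorphic to $p$ by (F3), and so it is \QHD. Formula \eqref{anti} holds for $W'$ too, and its right side is effective and nonzero by Lemma \ref{dbound}. Now apply Lemma \ref{smooth} to $W'$. In case (A) all $y_i$ are nonzero, so this also gives $r\leq 3$.
\end{proof}

\begin{lemma}\label{square}
Put $3h=d+2-\sum\kappa_i$. Then
\begin{equation}\label{identity}
(3-h)^2+\sum_{i=1}^r\theta_i=5+3r-d,
\end{equation}
where
$$\theta=y+\frac1{a^2}\quad\text{(simple)},\qquad
\theta=\frac{n-q-2}{n}+\frac{1+(2n-1)y+a^{-2}}{n^2}\quad\text{(branched)}.$$
\end{lemma}

\begin{proof}
Let $Z_i$ be the rational cycle on the part of $C_p$ in the $i$-th fiber such that $\sigma+Z_i$ is orthogonal to that part, and put $\alpha_i=\sigma\cdot Z_i$. Then
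$$\phi^*\phi_*F=F+\frac{\sigma+\sum Z_i}{d-\sum\alpha_i},\qquad(\phi_*F)^2=\frac1{d-\sum\alpha_i}.$$
By \eqref{anti}, $-K_W\equiv3h\,\phi_*F$. So $K_W^2=9$ means that $h^2=d-\sum\alpha_i$. Expanding $(3-h)^2$ gives \eqref{identity} with $\theta=3-2\kappa+\alpha$. It remains to compute $\alpha$.

Put $\lambda=a^2/(ab+1)$, so that $1/\lambda=1-y+a^{-2}$. For a chain with continued fraction $m/k$ whose first curve meets $\sigma$, the cycle $Z$ has first coefficient $k/m$ and last coefficient $1/m$. By \eqref{twig}, a simple fiber has $\alpha=1/\lambda$.

For a branched fiber, eliminate the coefficients on $T$ from the linear system for $Z$. By \eqref{twig}, this leaves the chain of the $(n,q)$-blow-up, with the weight of $G$ raised from $1$ to $1+\lambda$. Let $\Phi$ be the full fiber on this chain. Its coefficient is $1$ on the first curve and $n$ on $G$. With the new weight, $\Phi\cdot G=-\lambda n$, and $\Phi$ is orthogonal to the other curves. Hence $Z$ is the sum of $\Phi/(\lambda n^2)$ and the solution for the chain $n/q$ between $\sigma$ and $G$. So $\alpha=q/n+1/(\lambda n^2)$. The formulas for $\theta$ follow.
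\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{slide}, we may apply Lemma \ref{gaps} to every nonzero $y_i$.

\medskip\noindent\textbf{Case (A) does not occur.} Here $r=3$ and $d\geq13$. The left side of \eqref{identity} is positive, so $d=13$, and the identity reads
$$\tfrac19(y_1+y_2+y_3)^2+\sum(y_i+a_i^{-2})=1.$$
If all $y_i<\frac14$, then all $a_i\geq5$, and the left side is less than $\frac1{16}+\frac34+\frac3{25}<1$. If some $y_i\geq\frac14$, then $y_i=\frac12$ or $y_i>\frac34$. In that case $y_i+a_i^{-2}\geq\frac34$, and the left side exceeds $\frac34+\frac27>1$.

\medskip\noindent\textbf{Reduction to one equation.} We are in case (B). Let $n,q,a,y,\theta$ refer to the branched fiber. The right side of \eqref{identity} is at most $0$ by Lemma \ref{dbound}. So $\theta\leq0$, which forces $q=n-1$ and
$$-\theta=\frac{n-1-(2n-1)y-a^{-2}}{n^2}.$$
If $a=1$, this equals $(n-2)/n^2\leq\frac18$. If $a>1$, then $y>\frac17$, and it is less than $(5n-6)/(7n^2)\leq\frac17$. A simple fiber would contribute more than $\frac17$ to \eqref{identity}, so $r=1$. The integer $8-d\leq0$ is now greater than $-\frac17$, so $d=8$ and $3h=8+y/n$. Multiplied by $9n^2$, the identity becomes
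\begin{equation}\label{quadratic}
(16n-9)\,y=9n-n^2-9-\eta,\qquad\text{where }\ \eta=y^2+9/a^2.
\end{equation}

\medskip\noindent\textbf{The solutions.} If $a=1$, then $y=0$ and $(n-3)(n-6)=0$. If $a>1$, then $y>0$, so $2\leq n\leq7$. For these six values of $n$, the fraction $y$ equals respectively
$$\frac{5-\eta}{23},\quad\frac{9-\eta}{39},\quad\frac{11-\eta}{55},\quad\frac{11-\eta}{71},\quad\frac{9-\eta}{87},\quad\frac{5-\eta}{103}.$$
All are less than $\frac14$, so $a\geq5$ and $0<\eta<\frac1{16}+\frac9{25}<0.43$. The last two values are less than $\frac17$, which is impossible. The first three are within $\frac1{25}$ of $\frac15$. For them $y=\frac15$ and $\eta=\frac25$, and only $n=2$ satisfies \eqref{quadratic}. The fourth is within $\frac1{169}$ of $\frac2{13}$, so there $y=\frac2{13}$. Therefore
$$(n,a,b)=(3,1,1),\quad(6,1,1),\quad(2,5,4)\quad\text{or}\quad(5,13,11).$$

The $(n,n-1)$-blow-up of $\F_8$ gives the legs $[2^{n-1},8]$ and $[n]$. The weight $1+\beta$ of $G$ and the leg $T$ come from \eqref{twig}:
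$$\tfrac12=[1,2],\qquad\tfrac{25}{21}=[2^5,5],\qquad\tfrac{169}{144}=[2^5,3,2,2,7].$$
For $a=1$ the twig is of kind (I), and we get $W_f$ and $W_j$. For $a=5$ and $a=13$, kind (II) gives $W_c$ and $W_b$, and kind (I) gives $W_{c5}$ and $W_{b13}$. This proves the classification.

\medskip\noindent\textbf{Existence.} Every singularity whose graph is one of our four stars is rational and has a \QHD{} smoothing. This is the constructive direction of \cite[Thm.~1.4]{BS} (see also \cite[\S8]{SSW}), for the graphs called there (f) with $q=2$, (j) with $q=4$, (c) with $(q,r)=(4,1)$, and (b) with $(p,q,r)=(2,4,4)$. So each configuration in Table \ref{six} contracts to a projective surface of Picard number one \cite{Art}. Its anticanonical class is effective and nonzero by \eqref{anti}. By Lemma \ref{smooth}, it is a degeneration of $\P^2$.
\end{proof}

\begin{remark}
Each row of Table \ref{six} describes a single surface. Automorphisms of $\F_8$ move the first center to $t=z=0$, and the torus is then transitive on the possible centers on $G$. For a twig of kind (II), the subgroup fixing $G$ pointwise is transitive on the possible last centers. For $a=b=1$, the same is true of the automorphisms $z\mapsto z+ct$. All other centers are nodes of the fiber.
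\end{remark}

\end{document}
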